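\documentclass{article}
\usepackage{amsmath, amssymb}

\title{Collisional Limits to Evaporation in a Dilute Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\subsection{Which gases can be condensed?}

Suppose we are handed a new species of boson and told its mass $m$, its
elastic cross-section $\sigma$, and its loss rate per atom at density $n$,
\begin{equation}
\gamma(n)=\alpha+\beta n+\lambda n^2 .
\end{equation}
The three terms describe background collisions, two-body relaxation and
three-body recombination. Can this species be evaporated to Bose-Einstein
condensation (BEC)?

Cornell, Ensher and Wieman \cite{CEW} ended their Varenna lectures with a
scaling argument that the answer is usually yes. A good vacuum reduces
$\alpha$, a low bias field reduces $\beta$, and a weak trap then takes care of
$\lambda$. They also noted that when $\beta$ and $\lambda$ are both large there
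may be no suitable trap strength. Their argument does not locate the boundary
between success and failure. Nor does it say whether a cleverer experiment,
perhaps one far from equilibrium, could succeed where ordinary evaporation
fails.

In this paper we find the boundary exactly, within the Boltzmann equation for
bosons, allowing every time-dependent trap and every way of discarding atoms.
In a perfect vacuum, a nondegenerate gas can be brought to arbitrarily large
occupation numbers if and only if
\begin{equation}\label{headline}
\beta^2\lambda<\frac{81\pi^2}{32}\Bigl(\frac{\sigma\hbar}{m}\Bigr)^3 .
\end{equation}
We also find the highest attainable occupation when the condition fails, and
the shortest time needed to reach any attainable occupation up to $1/2$. These
are limits of principle, in that we do not restrict the number of atoms that
may be spent.

The rest of this section gives the model and the full result. Section
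\ref{history} reviews earlier work. Section \ref{collisions} proves a sharp
inequality for the collision integral. Section \ref{ceiling} deduces what no
experiment can do, and Section \ref{ramp} constructs a ramp that does
everything else. Section \ref{discussion} discusses consequences and
limitations.

\subsection{The kinetic model}

Let $f(t,\mathbf r,\mathbf v)$ be the mean occupation of a one-particle state,
so that $n=(m/h)^3\int f\,d^3v$. Collisions change $f$ at the rate
\cite{Nordheim}
\begin{equation}\label{S}
S[f]=(1+f)I_+-fI_--\gamma(n)f ,
\end{equation}
where
\begin{subequations}\label{Ipm}
\begin{align}
I_+&=\Bigl(\frac mh\Bigr)^3\int d^3v_*\,d\Omega\,\frac{\sigma}{4\pi}
|\mathbf v-\mathbf v_*|\,f'f'_*(1+f_*),\\
I_-&=\Bigl(\frac mh\Bigr)^3\int d^3v_*\,d\Omega\,\frac{\sigma}{4\pi}
|\mathbf v-\mathbf v_*|\,f_*(1+f')(1+f'_*).
\end{align}
\end{subequations}
Stars and primes label the velocities in an elastic collision
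$\mathbf v,\mathbf v_*\leftrightarrow\mathbf v',\mathbf v'_*$. As in the
scaling argument of ref.~\cite{CEW}, the coefficients do not depend on energy,
and the products of inelastic collisions leave the sample. We take
$\sigma,\lambda>0$ and $\alpha,\beta\geq0$, with $\alpha$ and $\beta$ not both
zero.

The experimenter may apply any forces under which trajectories exist, and may
remove atoms from any part of phase space at any time, gradually or suddenly.
We call such a choice a \emph{protocol}. Every protocol has the property that,
along each trajectory and for $s<t$,
\begin{equation}\label{protocol}
f(t)\leq f(s)+\int_s^t S[f](\tau)\,d\tau .
\end{equation}
Equality holds where no atoms are removed. Our upper bounds use only
\eqref{protocol}, so they also allow for gravity and mean-field forces. They
apply to all nonnegative Borel functions $f$ satisfying \eqref{protocol}, on
any time interval on which $f$ and $\int(1+|\mathbf v|)f\,d^3v$ are bounded. We
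assume no symmetry, ergodicity or closeness to equilibrium.

\subsection{The answer}\label{answer}

Define
\begin{equation}\label{Gamma}
K=\frac34(6\pi^2)^{1/3}\frac{\sigma\hbar}{m},\qquad
\Gamma(M,n)=K\,\frac{1+M}{M^{1/3}}\,n^{4/3}-\gamma(n),
\end{equation}
and let $\Gamma_{\max}(M)=\max_{n\geq0}\Gamma(M,n)$. The fate of a species is
decided by the dimensionless number
\begin{equation}\label{B}
B=\frac{4}{27K^3}\,\min_{n>0}\frac{\gamma(n)^3}{n^4}.
\end{equation}
The minimum occurs at
$n_0=\bigl(\beta+\sqrt{\beta^2+32\alpha\lambda}\bigr)/(4\lambda)$. In
particular,
\begin{equation}
B=\frac{\beta^2\lambda}{K^3}\quad\text{if }\alpha=0,\qquad\qquad
B=\frac{\alpha\lambda^2}{K^3}\quad\text{if }\beta=0 .
\end{equation}

From these definitions, $\Gamma_{\max}(M)>0$ exactly when $(1+M)^3/M>27B/4$.
The left side has its minimum, $27/4$, at $M=1/2$. If $B<1$ we put
$M_{\rm c}=\infty$. If $B\geq1$ we define $M_{\rm c}$ by
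\begin{equation}\label{Mc}
\frac{(1+M_{\rm c})^3}{M_{\rm c}}=\frac{27B}{4},\qquad 0<M_{\rm c}\leq\tfrac12 ,
\end{equation}
so that $\Gamma_{\max}(M_{\rm c})=0$. In both cases $\Gamma_{\max}>0$ on
$(0,M_{\rm c})$.

\medskip\noindent\textbf{Theorem.} \emph{Let the initial cloud have peak
occupation $M_0=\sup f$, with $0<M_0<M_{\rm c}$.}

\emph{(i) If $B\geq1$, the peak occupation stays below $M_{\rm c}$ under every
protocol.}

\emph{(ii) If the initial cloud is thermal, in an isotropic harmonic trap, then
every occupation $M_1\in(M_0,M_{\rm c})$ can be reached. A harmonic trap of
variable frequency and a sharp cut in energy suffice. If $B<1$, the time
required is bounded independently of $M_1$.}

\emph{(iii) If $M_0<M_1<M_{\rm c}$ and $M_1\leq1/2$, every protocol needs at
least the time}
\begin{equation}\label{time}
t_{\min}=\int_{M_0}^{M_1}\frac{dM}{M\,\Gamma_{\max}(M)}
\end{equation}
\emph{to reach $M_1$. The protocols in (ii) come arbitrarily close to this
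time.}
\medskip

Since $K^3=(81\pi^2/32)(\sigma\hbar/m)^3$, condition \eqref{headline} is the
case $\alpha=0$ of $B<1$.

Notice that the ceiling is either at most $1/2$ or infinite. At fixed density,
a higher occupation means slower atoms and fewer elastic collisions, which
accounts for the factor $M^{-1/3}$ in \eqref{Gamma}. Bose stimulation supplies
the factor $1+M$. The hardest point to pass is half an atom per state, and a
species that can get past that point can go all the way.

\section{History}\label{history}

\subsection{Models of evaporation}

Forced evaporation of a trapped gas was proposed by Hess \cite{Hess}. Its
standard description uses a thermal distribution truncated at the trap depth
\cite{Luiten}. The review of Ketterle and van Druten \cite{KvD} discusses the
threshold for runaway evaporation and the lowest temperature allowed by dipolar
relaxation. Related models have been used to optimize ramps in the presence of
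loss \cite{Sackett,Yamashita,Olson}, to study shallow traps \cite{deCarvalho},
and to balance evaporation against recombination heating \cite{Eismann}. A
recent treatment with quantum statistics assumes full rethermalization between
successive cuts \cite{Arvizu}. The question of feasibility was pressing for
cesium \cite{Cs}, and it has returned with polar molecules, for which both
two-body and three-body loss can matter \cite{molecules}.

These models describe real experiments well. Because they fix the form of the
distribution and a family of ramps, however, they cannot show that all
protocols fail. The closest protocol-independent statement we know is that of
Ketterle and Pritchard \cite{KP}, that time-dependent potentials cannot raise
the phase-space density of noninteracting atoms. With collisions they can
\cite{Pinkse}. Our theorem says how fast and how far.

\subsection{Bounds on the collision integral}

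We use Carleman's parametrization of collisions \cite{Carleman}. Maximum and
comparison principles are established tools for the Boltzmann equation
\cite{GPV,Silvestre}, as are norm estimates for its gain term \cite{Jiang}. For
the spatially uniform, lossless Bose gas, Briant and Einav \cite{BE} proved
local existence of bounded anisotropic solutions. Li and Lu \cite{LiLu} proved
global bounds for small anisotropic data, and Escobedo and Vel\'azquez
\cite{EV} proved blow-up for suitable isotropic data. An exact threshold
requires an estimate with the best constant, in which the gain, loss and
stimulated terms are kept together. We have not found such an estimate in the
literature, and we derive one next.

\section{How fast can collisions fill a state?}\label{collisions}

Fix a time and a position. Suppose that $0\leq f\leq M$ there, with density
$n>0$, and let
\begin{equation}\label{u}
u=\frac{\hbar}{m}\Bigl(\frac{6\pi^2n}{M}\Bigr)^{1/3}.
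\end{equation}
A ball of radius $u$ in velocity space, filled uniformly to occupation $M$, has
density $n$. We will show that, at every velocity $\mathbf v$,
\begin{equation}\label{key}
(1+M)I_+-MI_-\leq\frac34\,M(1+M)\,n\sigma u\qquad\text{if }M\leq\tfrac12 .
\end{equation}
At the center of the uniformly filled ball the two sides are equal, for any
$M$. Note that $\frac34n\sigma u=KM^{-1/3}n^{4/3}$.

\subsection{Collisions as rectangles}

Put $\mathbf a=\mathbf v'-\mathbf v$, $\mathbf b=\mathbf v'_*-\mathbf v$ and
$\mathbf c=\mathbf v_*-\mathbf v$. The conservation laws say that
$\mathbf c=\mathbf a+\mathbf b$ and $\mathbf a\cdot\mathbf b=0$. For fixed
$\mathbf c$, the measure $\delta(\mathbf a\cdot(\mathbf c-\mathbf a))\,d^3a$ is
uniform on the sphere of outgoing velocities and has total weight
$\pi|\mathbf c|$. Hence
\[
|\mathbf c|\,d^3c\,\frac{d\Omega}{4\pi}
=\frac1\pi\,\delta(\mathbf a\cdot\mathbf b)\,d^3a\,d^3b .
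\]
Choose a speed $R$, and write $\mathbf a=R\sqrt x\,\mathbf e$ and
$\mathbf b=R\sqrt y\,\mathbf e'$ with unit vectors $\mathbf e,\mathbf e'$.
Since $\iint\delta(\mathbf e\cdot\mathbf e')\,d\mathbf e\,d\mathbf e'=8\pi^2$,
\begin{equation}\label{measure}
\int|\mathbf c|\,d^3c\,\frac{d\Omega}{4\pi}\,(\cdots)
=2\pi R^4\Bigl\langle\int_0^\infty\!\!\int_0^\infty(\cdots)\,dx\,dy\Bigr\rangle .
\end{equation}
The brackets denote the rotation-invariant average over orthogonal pairs
$\mathbf e,\mathbf e'$. We have $|\mathbf c|^2=R^2(x+y)$, and for fixed $x,y$
each of $\mathbf a,\mathbf b,\mathbf c$ has a uniformly distributed direction.

Let $\phi(x,\mathbf e)=f(\mathbf v+R\sqrt x\,\mathbf e)/M$, which lies in
$[0,1]$. Write $\phi_a,\phi_b,\phi_c$ for its values at
$\mathbf a,\mathbf b,\mathbf c$. The occupation factors in $(1+M)I_+-MI_-$
combine to $M^2$ times
\begin{multline}\label{algebra}
(1+M)\phi_a\phi_b(1+M\phi_c)-\phi_c(1+M\phi_a)(1+M\phi_b)\\
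=(1+M)(\phi_a\phi_b-\phi_c)+M\phi_c(1-\phi_a)(1-\phi_b).
\end{multline}
Introduce $g(\mathbf e)=\int_0^\infty\phi\,dx$ and the four numbers
\begin{align*}
G&=\bigl\langle g(\mathbf e)g(\mathbf e')\bigr\rangle, &
L&=\Bigl\langle\iint\phi_c\,dx\,dy\Bigr\rangle
  =\Bigl\langle\int x\,\phi\,dx\Bigr\rangle,\\
\nu&=\frac32\Bigl\langle\int\sqrt x\,\phi\,dx\Bigr\rangle, &
H&=\Bigl\langle\iint\phi_c(1-\phi_a)(1-\phi_b)\,dx\,dy\Bigr\rangle .
\end{align*}
The density is $n=(4\pi/3)(mR/h)^3M\nu$, so $u=R\nu^{1/3}$. Equations
\eqref{measure} and \eqref{algebra} now give
\begin{equation}\label{exact}
(1+M)I_+-MI_-=\frac32\,Mn\sigma u\;\frac{(1+M)(G-L)+MH}{\nu^{4/3}} .
\end{equation}

At the center of a filled ball, with $R=u$, the function $\phi$ is the step
$\phi_0$ equal to one for $x\leq1$ and zero otherwise. Then $G=\nu=1$, $L=1/2$
and $H=0$, which gives the equality claimed above.

In general $H\geq0$, and $M/(1+M)\leq1/3$ when $M\leq1/2$. To prove
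\eqref{key} it is therefore enough to prove
\begin{equation}\label{goal}
G-L+\tfrac13H\leq\tfrac12\nu^{4/3}.
\end{equation}

\subsection{Distance from a filled ball}

Changing $R$ multiplies $g$ by a constant, so we may choose $R$ to make
$\langle g\rangle=1$. Let $d(x)=\langle|\phi-\phi_0|\rangle$, and put
\begin{equation}
D_1=\int_0^\infty|x-1|\,d(x)\,dx,\qquad
D_2=\int_0^\infty|\sqrt x-1|\,d(x)\,dx .
\end{equation}
The difference $\phi-\phi_0$ has the sign of $x-1$, and
$\langle\int(\phi-\phi_0)\,dx\rangle=0$. It follows that
\begin{equation}\label{Lnu}
L=\tfrac12+D_1,\qquad \nu=1+\tfrac32D_2 .
\end{equation}
We will show that whatever a distribution gains in $G$ and $H$ by departing
from the ball, it pays for in $D_1$ and $D_2$.

\subsection{The spontaneous gain}

Let $(Fg)(\mathbf e)$ be the average of $g$ over the great circle perpendicular
to $\mathbf e$, so that $G=\langle g\,Fg\rangle$. We use two classical facts
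about this operator, the Funk transform.

The first is Busemann's intersection inequality \cite{Busemann}, which holds
for bounded Borel sets \cite{Gardner}. For a set of volume $V$ in three
dimensions, the cube of the area of a plane section through the origin,
averaged over planes, is at most $(9\pi/16)V^2$. Apply this to the star-shaped
set with radial function $\sqrt g$. Its sections have area $\pi Fg$ and its
volume is $(4\pi/3)\langle g^{3/2}\rangle$, so
$\langle(Fg)^3\rangle\leq\langle g^{3/2}\rangle^2$. Unbounded $g$ is covered by
monotone convergence. H\"older's inequality then gives
\begin{equation}\label{G1}
G\leq\langle g^{3/2}\rangle^{4/3}\leq\nu^{4/3}.
\end{equation}
The last step holds because, for given $g$, the integral $\int\sqrt x\,\phi\,dx$
is smallest when $\phi=1$ on $[0,g]$.

The second fact is that $F$ multiplies a spherical harmonic of degree $l$ by
the Legendre value $P_l(0)$ \cite{Groemer}. These values are
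$1,0,-\frac12,0,\frac38,0,-\frac5{16},\ldots$, and the nonzero ones decrease in
magnitude. The largest with $l\geq1$ is $3/8$, so
$G\leq1+\frac38\langle(g-1)^2\rangle$.

In each direction write $g-1=g_+-g_-$, where $g_+=\int_1^\infty\phi\,dx$ and
$g_-=\int_0^1(1-\phi)\,dx$. Because $|\phi-\phi_0|\leq1$,
\[
\int|x-1|\,|\phi-\phi_0|\,dx\geq\tfrac12(g_+^2+g_-^2)\geq\tfrac12(g-1)^2 .
\]
Averaging over directions, we obtain
\begin{equation}\label{G2}
G\leq1+\tfrac34D_1 .
\end{equation}

\subsection{The stimulated remainder}

We claim that
\begin{equation}\label{H}
H\leq D_1+\tfrac73D_2=\int_0^\infty w(x)\,d(x)\,dx,\qquad
w(x)=|x-1|+\tfrac73|\sqrt x-1| .
\end{equation}
By symmetry, $H$ is twice the integral over $x<y$. For any $\chi\in[0,1]$,
\[
\phi_c(1-\phi_a)(1-\phi_b)\leq\chi\,(1-\phi_a)+(1-\chi)\,\phi_c .
\]
On $x<y$ we choose
\begin{equation}
\chi(x,y)=
\begin{cases}
1&\text{if }y\leq1;\\
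1/24&\text{if }1<y<3-2x;\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Where $\chi\neq0$ we have $x<1$, and so $\langle1-\phi_a\rangle=d(x)$. Where
$\chi\neq1$ we have $z=x+y>1$, and so $\langle\phi_c\rangle=d(z)$. Therefore
$H\leq\int_0^\infty W(x)\,d(x)\,dx$, with
\begin{align*}
W(x)&=2\int_x^\infty\chi(x,y)\,dy&&\text{for }x<1,\\
W(z)&=2\int_0^{z/2}\bigl[1-\chi(x,z-x)\bigr]\,dx&&\text{for }z>1 .
\end{align*}
It remains to check that $W\leq w$. We use
$w(x)=|x-1|\,[\,1+\frac73(1+\sqrt x)^{-1}]$.

(i) For $x<1$, $W=2(1-x)(1+\frac2{24})=\frac{13}6(1-x)$. This is at most $w$
because $1+\sqrt x\leq2$.

(ii) For $1<z\leq2$, $W=\frac{23}{12}(z-1)$. This is at most $w$ because
$1+\sqrt z\leq1+\sqrt2<\frac{28}{11}$.

(iii) For $2\leq z\leq3$, $W=z-\frac1{12}(3-z)$, so
\[
w-W=\tfrac73(\sqrt z-1)-1+\tfrac1{12}(3-z).
\]
This function is concave. It exceeds $0.04$ at $z=2$ and $0.7$ at $z=3$, so it
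is positive in between.

(iv) For $z\geq3$, $W=z$, and $w-W=\frac73(\sqrt z-1)-1>0$.

This proves \eqref{H}.

\subsection{Adding up}

Bound $G$ by $1/9$ of \eqref{G1} plus $8/9$ of \eqref{G2}. With \eqref{Lnu} and
\eqref{H}, the terms in $D_1$ cancel:
\begin{align*}
G-L+\tfrac13H
&\leq\tfrac19\nu^{4/3}+\tfrac89+\tfrac23D_1-\tfrac12-D_1+\tfrac13D_1+\tfrac79D_2\\
&=\tfrac19\nu^{4/3}+\tfrac7{18}(1+2D_2).
\end{align*}
By convexity, $1+2D_2\leq(1+\frac32D_2)^{4/3}=\nu^{4/3}$. Since
$\frac19+\frac7{18}=\frac12$, this proves \eqref{goal} and hence \eqref{key}.

We will also need a bound on the gain alone. From \eqref{measure},
\eqref{G1} and $1+f_*\leq1+M$, we have for every $M$
\begin{equation}\label{gain}
I_+\leq\tfrac32M(1+M)\,n\sigma u .
\end{equation}

\section{What no protocol can do}\label{ceiling}

\subsection{A speed limit}

Let $M_1<M_{\rm c}$ and $M_1\leq1/2$. Let $M(t)$ be the supremum of $f$ over
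phase space and over all times up to $t$. By \eqref{gain}, $S[f]$ is bounded
above by a constant $C$ on the time interval considered. Then \eqref{protocol}
gives $0\leq M(t+\delta)-M(t)\leq C\delta$, so $M$ is Lipschitz. We consider
the times at which $M(t)\leq M_1$.

The supremum need not be attained, so we need to control states whose
occupation is slightly below $M$. The rate \eqref{S} can be written as
\[
S[f]=\frac fM\bigl[(1+M)I_+-MI_-\bigr]-\gamma(n)f+\Bigl(1-\frac fM\Bigr)I_+ .
\]
By \eqref{key}, the first two terms together are at most $f\,\Gamma(M,n)$.
Since $\Gamma_{\max}(M)>0$,
\begin{equation}\label{near}
S[f]\leq M\Gamma_{\max}(M)+\Lambda(M-f),
\end{equation}
where $\Lambda$ is an upper bound for $I_+/M$, finite by \eqref{gain}.

Take any trajectory on which $f(t')>M(t)$ at some $t'\in[t,t+\delta]$. For
$\tau\in[t,t']$, eq.~\eqref{protocol} gives $f(\tau)\geq f(t')-C\delta$, and so
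$M(\tau)-f(\tau)\leq2C\delta$. Insert \eqref{near} into \eqref{protocol}
between $t$ and $t'$, and take the supremum over such trajectories and times.
The result is
\[
M(t+\delta)-M(t)\leq\int_t^{t+\delta}M\Gamma_{\max}(M)\,d\tau+2\Lambda C\delta^2 .
\]
The constants $C$ and $\Lambda$ depend on the protocol, but they drop out as
$\delta\to0$. For almost every $t$,
\begin{equation}\label{speed}
\frac{dM}{dt}\leq M\,\Gamma_{\max}(M).
\end{equation}
Integrating gives the lower bound in part (iii) of the theorem.

\subsection{A ceiling}

Suppose $B\geq1$. Because $\lambda>0$, the maximum defining $\Gamma_{\max}(M)$
is attained in a fixed bounded interval of densities for all $M$ near
$M_{\rm c}$. Thus $\Gamma_{\max}$ is Lipschitz there. It vanishes at
$M_{\rm c}$, so the integral \eqref{time} diverges as $M_1\to M_{\rm c}$. No
protocol reaches $M_{\rm c}$ in finite time, which is part (i).

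\section{A ramp that does the rest}\label{ramp}

The fastest growth occurs at the center of a uniformly filled ball. Collisions
tend to round off such a distribution, but compression can keep it flat. If the
trap is stiffened while the energy cut is held down, the outer atoms are
steadily lifted over the cut. The nearly uniform middle of the distribution
expands to take their place.

\subsection{The path to be followed}

For $M<M_{\rm c}$ and $M\leq1/2$, let $n(M)$ be the density that maximizes
$\Gamma(M,n)$. With $A=K(1+M)M^{-1/3}$, the derivative
\[
\partial_n\Gamma=\tfrac43An^{1/3}-\beta-2\lambda n
\]
is strictly concave in $n$. It is positive somewhere, because
$\Gamma(M,0)\leq0<\Gamma_{\max}(M)$. Hence $n(M)$ is its largest zero, which is
simple and increases smoothly with $A$. Since $A$ decreases with $M$ up to
$M=1/2$, so does $n(M)$.

If $B<1$, we continue with $n(M)=n(1/2)$ for $M>1/2$. In that range $A$
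increases, so $\Gamma(M,n(M))$ remains positive.

Define the target occupation $\bar M(t)$ by
\begin{equation}\label{target}
\frac{d\bar M}{dt}=\bar M\,\Gamma\bigl(\bar M,n(\bar M)\bigr),\qquad
\bar M(0)=M_0 .
\end{equation}
It passes every $M_1\in(M_0,M_{\rm c})$ in finite time, and that time is
\eqref{time} when $M_1\leq1/2$. If $B<1$, the right side grows as
$\bar M^{5/3}$, so $\bar M$ diverges at a finite time.

Let $u(t)$ be the speed \eqref{u} for occupation $\bar M(t)$ and density
$n(\bar M(t))$. It is piecewise smooth and decreasing. Fix any duration
$t_{\rm f}$ for which $\bar M(t_{\rm f})$ is finite. We will make the true
distribution follow $\bar M$ as closely as we like up to $t_{\rm f}$.

\subsection{Trajectories in a stiffening trap}

Use an isotropic harmonic trap with frequency
\begin{equation}
\omega(t)=\omega_0e^{\kappa t},\qquad\omega_0\geq\kappa>0,
\end{equation}
and remove every atom whose energy exceeds $U(t)=mu(t)^2/2$. In the variables
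$\boldsymbol\xi=\omega\mathbf r/u$ and $\boldsymbol\eta=\mathbf v/u$, the
trapped region is the unit ball of $Z=(\boldsymbol\xi,\boldsymbol\eta)$. With
$\mu=-\dot u/u\geq0$, the equations of motion are
\[
\dot{\boldsymbol\xi}=(\kappa+\mu)\boldsymbol\xi+\omega\boldsymbol\eta,\qquad
\dot{\boldsymbol\eta}=\mu\boldsymbol\eta-\omega\boldsymbol\xi .
\]
Thus $d|Z|^2/dt=2\kappa|\boldsymbol\xi|^2+2\mu|Z|^2\geq0$, and no trajectory
enters the ball from outside.

Now let $Y=|Z|^2+(\kappa/\omega)\,\boldsymbol\xi\cdot\boldsymbol\eta$. Since
$\kappa\leq\omega$, it lies between $|Z|^2/2$ and $3|Z|^2/2$. Direct
differentiation gives
\[
\dot Y=\kappa|Z|^2+2\mu Y\geq\tfrac23\kappa Y .
\]
A trajectory that is still trapped at time $t$ therefore satisfies
\begin{equation}\label{contract}
|Z(s)|\leq\sqrt3\,e^{-\kappa(t-s)/3}\qquad(0\leq s\leq t).
\end{equation}
For large $\kappa$ it has spent nearly all of its history close to the origin.

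\subsection{The distribution stays flat}\label{flat}

We set $f=0$ outside the ball and require equality in \eqref{protocol} inside.
This is a protocol in our sense, since $S[f]\geq0$ wherever $f=0$.

Inside the ball, every nonzero term of \eqref{S} involves relative speeds of at
most $2u(0)$. The map $f\mapsto S[f]$ is then a polynomial whose multilinear
coefficients are bounded in the supremum norm, with bounds independent of
$\kappa$ and $\omega_0$. In particular it is Lipschitz on bounded sets. Picard
iteration along trajectories gives a unique solution, which continues for as
long as it stays bounded. Treating the loss terms with an integrating factor
shows that it is nonnegative.

Let $\bar f$ equal $\bar M(t)$ inside the ball and zero outside. At $Z=0$ the
case of equality in \eqref{key} gives $S[\bar f]=d\bar M/dt$. Elsewhere in the
ball,
\begin{equation}\label{residual}
\Bigl|S[\bar f](t,Z)-\frac{d\bar M}{dt}\Bigr|\leq C_1|Z| ,
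\end{equation}
with $C_1$ independent of $\kappa$, $\omega_0$ and $t\leq t_{\rm f}$.

To see this, use \eqref{measure} and \eqref{algebra} with $R=u$. At the point
$Z$, the function $\phi$ is the indicator of
$|\boldsymbol\eta+\sqrt x\,\mathbf e|^2\leq1-|\boldsymbol\xi|^2$. It equals one
for $\sqrt x\leq1-2|Z|$ and zero for $\sqrt x>1+|Z|$, so it differs from
$\phi_0$ only where $|x-1|\leq4|Z|$. The integrand \eqref{algebra} is bounded
and vanishes unless $x,y\leq4$. It changes only on the three strips where $x$,
$y$ or $x+y$ is within $4|Z|$ of one, and these have area $O(|Z|)$ in that
square. Finally, the density in $\gamma(n)$ changes by the factor
$(1-|\boldsymbol\xi|^2)^{3/2}$. This proves \eqref{residual}.

Let $\Delta(t)=\sup_{|Z|\leq1}|f-\bar M(t)|$. Let $C_2$ be a Lipschitz constant
for $S$ on functions bounded by $\bar M(t_{\rm f})+M_0$. Integrate along a
trajectory, and use \eqref{contract} and \eqref{residual}. As long as
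$\Delta\leq M_0$,
\[
\Delta(t)\leq\Delta(0)+\frac{3\sqrt3\,C_1}{\kappa}+C_2\int_0^t\Delta(s)\,ds .
\]
Gronwall's inequality gives
\begin{equation}\label{error}
\Delta(t)\leq\Bigl(\Delta(0)+\frac{3\sqrt3\,C_1}{\kappa}\Bigr)e^{C_2t}.
\end{equation}
If $\Delta(0)$ is small and $\kappa$ is large, the right side is below $M_0/2$
up to $t_{\rm f}$. The solution then exists, and obeys \eqref{error}, on the
whole interval.

\subsection{Getting started}

It remains to produce a small $\Delta(0)$ from a thermal cloud in a trap of
frequency $\omega_{\rm i}$. That cloud is continuous and has occupation $M_0$
at the origin of phase space. Write $u_0=u(0)$, choose a frequency
$\omega_1>\omega_{\rm i}$, and proceed in three steps.

(i) Lower the energy cut suddenly, keeping the ellipsoid
\[
v^2+\omega_{\rm i}^2r^2\leq(u_0\omega_{\rm i}/\omega_1)^2 .
\]
On this ellipsoid $f\to M_0$ uniformly as $\omega_1\to\infty$.

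(ii) Switch to frequency $\omega_1$ with the cut at $mu_0^2/2$, and wait a
quarter of a period. The ellipsoid lies within this cut. All trapped speeds are
at most $u_0$, so the bounds on $S$ in Subsection \ref{flat} apply. Collisions
change $f$ along any trapped trajectory by only $O(1/\omega_1)$. The motion
takes $(\mathbf r,\mathbf v)$ to $(\mathbf v/\omega_1,-\omega_1\mathbf r)$, and
so takes the ellipsoid to
\[
v^2+\omega_0^2r^2\leq u_0^2,\qquad\omega_0=\omega_1^2/\omega_{\rm i}.
\]

(iii) Switch to frequency $\omega_0$ with the same cut, and begin the ramp. The
trapped region is exactly the new ellipsoid.

Choose $\kappa$ first, and then let $\omega_1$ be large. The condition
$\omega_0\geq\kappa$ is met, and both $\Delta(0)$ and the preparation time tend
to zero. By \eqref{error}, $f$ follows $\bar M$ to any desired accuracy. Taking
$t_{\rm f}$ slightly longer than the time at which $\bar M=M_1$ proves part
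(ii) and completes part (iii).

\subsection{Is this BEC?}

When $B<1$ the final cloud can be placed arbitrarily deep in the condensed
region of the equilibrium phase diagram. Since $f\geq\bar M/2$ below the cut,
its number and energy obey
\[
N\geq\frac{\bar M}{12}\Bigl(\frac{U}{\hbar\omega}\Bigr)^3,\qquad E\leq NU .
\]
A saturated ideal gas with energy $E$ in the same trap holds
$N_{\rm th}=\zeta(3)\,[E/(3\zeta(4)\hbar\omega)]^{3/4}$ thermal atoms. Hence
$N_{\rm th}/N=O(\bar M^{-1/4})$, and the ideal-gas equilibrium state with the
same $N$ and $E$ is almost entirely condensed. The growth of phase coherence
itself lies outside the kinetic equation, and we make no claim about it.

\section{Consequences and cautions}\label{discussion}

\subsection{The scaling argument revisited}

At fixed $\sigma$ and $\lambda$, eq.~\eqref{B} shows that $B\to0$ as
$\alpha,\beta\to0$. The optimistic conclusion of ref.~\cite{CEW} is therefore a
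theorem of the kinetic model. If background and two-body loss can be suppressed
at will, no three-body coefficient prevents success.

The combination $\beta^2\lambda/\sigma^3$ is implicit in that argument. Under
adiabatic compression, the ratio of three-body to elastic collisions scales as
$\omega$, and the ratio of two-body to elastic collisions as $\omega^{-1/2}$.
The first ratio times the square of the second is thus independent of the trap.
What is new here is that this combination limits every protocol, and that the
limit has an exact value.

As an illustration, take the mass of rubidium with $\alpha=0$,
$\beta=10^{-14}$~cm$^3$/s and $\lambda=10^{-29}$~cm$^6$/s. With
$\sigma=8\pi a_s^2$, condition \eqref{headline} requires a scattering length
larger in magnitude than about $0.14$~nm. At that threshold the bottleneck lies
at $n_0=5\times10^{14}$~cm$^{-3}$, where $n_0|a_s|^3\approx10^{-9}$. The gas is
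then very dilute, as the model requires.

\subsection{How many good collisions per bad one?}

Let $\gamma_{\rm e}=n\sigma\bar v$, where $\bar v$ is the local mean relative
speed. Among distributions with density $n$ and $f\leq M$, the filled ball has
the smallest $\bar v$. Indeed, by Riesz's rearrangement inequality
\cite{LiebLoss}, replacing $f$ by its symmetric decreasing rearrangement does
not increase $\iint|\mathbf v-\mathbf v_*|ff_*$. The convolution of
$|\mathbf v|$ with a nonnegative radial function increases with $|\mathbf v|$,
so we may then replace each factor in turn by the filled ball.

For the ball, $\bar v=36u/35$. By \eqref{key}, a state that has the peak
occupation $M\leq1/2$ therefore obeys
\begin{equation}
\frac{S[f]}{f}\leq\frac{35}{48}(1+M)\,\gamma_{\rm e}-\gamma(n),
\end{equation}
with equality at the center of the ball. The local ratio of good to bad
collisions at which the peak can begin to grow is exactly $48/[35(1+M)]$. This
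is about $1.37$ in a nondegenerate gas. The working figure of roughly $200$ in
ref.~\cite{CEW} concerns efficient evaporation in a practical trap, and is not
a limit on what collisions can do.

\subsection{Other cross-sections, and higher occupations}

The ceiling survives if scattering depends on energy and angle. Suppose only
that the differential cross-section is at most $\sigma/4\pi$, and that each
atom is lost at a rate of at least $\gamma(n)$. Expression \eqref{algebra}
never exceeds $(1+M)\phi_a\phi_b$. By \eqref{G1}, inequality \eqref{key} then
holds with $3/2$ in place of $3/4$. Section \ref{ceiling} goes through with $K$
replaced by $2K$, and so with $B$ replaced by $B/8$. A species with $B\geq8$
that starts below the corresponding ceiling cannot pass it.

For constant $\sigma$ and $M>1/2$, we have not determined the exact speed
limit. We can write
\[
(1+M)(G-L)+MH=\tfrac32\bigl(G-L+\tfrac13H\bigr)+\bigl(M-\tfrac12\bigr)(G-L+H).
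\]
Using \eqref{goal}, \eqref{G1} and $H\leq L$, we find that \eqref{key} holds
with the factor $1+M$ on its right side replaced by $2M+\frac12$. The filled
ball is thus within a factor of two of the best elastic growth rate at every
occupation. This gap does not affect the threshold or the ceiling, which are
decided at $M\leq1/2$.

\subsection{The price in atoms}

Our ramp is very wasteful. The number of atoms is close to
$(\bar M/6)(U/\hbar\omega)^3$, which contains the factor $e^{-3\kappa t}$, and
our construction takes $\kappa$ large. The kinetic equation accepts any atom
number, but it describes an experiment only while many levels lie below the cut.

That condition is met for weak interactions. Multiply $\sigma$, $\alpha$,
$\beta$ and $\lambda$ by $\epsilon$, and all lengths and times by $1/\epsilon$.
This maps solutions to solutions and leaves $B$ unchanged, while $N$ grows as
$\epsilon^{-3}$. For a given species in a given apparatus, on the other hand,
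$B<1$ does not promise a condensate of useful size.

The construction also omits mean-field forces, and the model omits the heating
by decay products discussed in ref.~\cite{CEW}. The coefficients must be
constant over the speeds and densities visited. Finally, laser cooling and
sympathetic cooling fill states by processes that are absent from \eqref{S}, so
the ceiling does not apply to them. A species with $B\geq1$ needs either such
outside help or a change in its collisional properties.

\end{document}
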